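# Sharp rates in stochastic Krylov–Bogolyubov averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Kuksin proved that a small stochastic perturbation of a linear conservative system, written in the interaction representation, converges in law to an effective diffusion. We make this theorem quantitative on path space. For additive noise we determine the exact worst-case rate for every frequency vector. We also remove the structural assumptions on multiplicative noise, which may now be both degenerate and merely locally Lipschitz. In that generality we find the exact rate when the unperturbed flow is periodic, and the optimal exponent whenever at least three frequencies are rationally independent. For almost every vector of $n\ge3$ frequencies this exponent is $1/n$.

## 1. Introduction

### 1.1. Setting

Identify $\mathbb R^d$ with $\mathbb C^n$, where $d=2n$, and fix $\Lambda=(\lambda_1,\dots,\lambda_n)\in(\mathbb R\setminus\{0\})^n$. In slow time, the system of [HK] is
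$$
dv+\varepsilon^{-1}\operatorname{diag}(i\lambda_j)v\,dt=P(v)\,dt+\mathcal B(v)\,dW,\qquad v(0)=x_0. \tag{1.1}
$$
Here $W$ is a standard real Wiener process of any finite dimension, and $P,\mathcal B$ are locally Lipschitz.

For $\theta\in\mathbb T^n$ let $\Phi_\theta$ rotate each complex coordinate by the corresponding angle, and put $\theta_t=t\Lambda/\varepsilon$. The interaction representation $X_t=\Phi_{\theta_t}v(t)$ solves
$$
dX=b(\theta_t,X)\,dt+\sigma(\theta_t,X)\,dW,\qquad X_0=x_0, \tag{1.2}
$$
where $b(\theta,x)=\Phi_\theta P(\Phi_{-\theta}x)$ and $\sigma(\theta,x)=\Phi_\theta\mathcal B(\Phi_{-\theta}x)$.

Let $\mathsf m$ be the Haar probability measure on the closure of $\{t\Lambda\}$ in $\mathbb T^n$, and write $\bar f(x)=\int f(\theta,x)\,\mathsf m(d\theta)$. This average retains exactly the Fourier modes $k$ with $k\cdot\Lambda=0$. With $a=\sigma\sigma^{\top}$ and $S=\bar a^{1/2}$, the *effective equation* is
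$$
dY=\bar b(Y)\,dt+S(Y)\,dB,\qquad Y_0=x_0, \tag{1.3}
$$
where $B$ is a Brownian motion in $\mathbb R^d$. Fix $T>0$.

### 1.2. Previous results

Using Khasminskii's method [Kh], Huang and Kuksin [HK, Theorems 4.7 and 8.2] proved that $X\to Y$ in law in $C([0,T];\mathbb R^d)$. They assume polynomial growth, moment bounds uniform in $\varepsilon$, and that $\mathcal B$ is constant, or uniformly nondegenerate, or $C^2$. Under a mixing assumption, the one-time laws converge uniformly in time [HK, Theorem 7.4]. The same three alternatives are assumed by Guo, Kuksin and Liu [GKL]. Neither these papers nor the survey [Ku] gives a rate for this convergence.

Rates are known in neighbouring problems.

- For oscillating drifts, with both equations driven by the same noise, see [CHR, CHZ]. For example, [CHR] obtains $\varepsilon^{1/3-\delta}$ for bounded measurable periodic drifts and nondegenerate noise that does not oscillate.
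- When the fast motion is mixing, there are rates for one-time laws [RSX, XZ] and for couplings of paths [Ki].

In (1.2) the fast motion is not mixing. Moreover, the noise coefficient oscillates, so in general the solutions for a fixed $W$ have no limit in probability.

### 1.3. New results

With $|k|$ the maximum norm, define
$$
r(\varepsilon)=\max_{k\in\mathbb Z^n,\ k\cdot\Lambda\ne0}\ \frac1{|k|+|k\cdot\Lambda|/\varepsilon},
\qquad \omega(s)=\sqrt{s\log(e/s)} .
$$
For every $\Lambda$ we have $r(\varepsilon)\to0$ as $\varepsilon\to0$. If the flow $\Phi_{t\Lambda}$ is periodic, then $r(\varepsilon)\asymp\varepsilon$.

Call $\Lambda$ *$\tau$-Diophantine* if, for some $c>0$, we have $|k\cdot\Lambda|\ge c|k|^{-\tau}$ whenever $k\cdot\Lambda\neq0$. Exact resonances are allowed. In this case $r(\varepsilon)\le C\varepsilon^{1/(\tau+1)}$.

In Theorems 1 and 2, $\rho$ is the rate in any row of the following table whose hypothesis holds.

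| | Hypothesis | Rate $\rho(\varepsilon)$ |
|---|---|---|
| (a) | none | $\omega(r(\varepsilon))$ |
| (b) | $\sigma(\cdot,x)$ is a trigonometric polynomial of bounded degree (for example, $\mathcal B$ is constant or polynomial) | $r(\varepsilon)+\omega(\varepsilon)$ |
| (c) | $\Lambda$ is $\tau$-Diophantine, $\tau\ge1$ | $\varepsilon^\beta$, for any $0<\beta<\beta_*:=\min\{\frac1{\tau+1},\frac4{3(\tau+2)}\}$ |
| (d) | $\Lambda$ is $\tau$-Diophantine, $\tau>1$, and $\mathcal B\in C^2$ | $\varepsilon^{1/(\tau+1)}$ |
| (e) | $\Lambda$ is $\tau$-Diophantine for some $\tau$, and $P,\mathcal B\in C^\infty$ | $\omega(\varepsilon)$ |

Note that $\beta_*=1/(\tau+1)$ when $\tau\ge2$.

**Theorem 1.** *Let $P$ and $\mathcal B$ be locally Lipschitz. Then $S$ is locally Lipschitz, so (1.3) has a unique maximal strong solution. Suppose it does not explode on $[0,T]$; this is automatic under the moment assumption of [HK].*

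*For every $\delta>0$ there is $C$ such that, for all small $\varepsilon$, the processes $X$ and $Y$ can be coupled so that, with probability at least $1-\delta$, the solution $X$ exists on $[0,T]$ and*
$$
\sup_{t\le T}|X_t-Y_t|\le C\rho(\varepsilon). \tag{1.4}
$$

Row (a) already contains Theorems 4.7 and 8.2 of [HK], with no growth condition and no structural condition on the noise.

For estimates in mean, write $\langle x\rangle=1+|x|$ and assume
$$
\begin{gathered}
|\mathcal B(x)-\mathcal B(y)|\le L|x-y|,\qquad (x-y)\cdot(P(x)-P(y))\le L|x-y|^2,\\
|P(x)-P(y)|\le L(\langle x\rangle+\langle y\rangle)^{m_0}|x-y|.
\end{gathered} \tag{1.5}
$$
In rows (d) and (e), assume also that the derivatives in question grow at most polynomially. Let $\mathcal L$ denote the law and $\mathcal W_p$ the Wasserstein distance. On path space we use the supremum norm.

**Theorem 2.** *Under (1.5), for every $p<\infty$ there are $C,m$ such that*
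$$
\mathcal W_p\big(\mathcal L(X|_{[0,T]}),\mathcal L(Y|_{[0,T]})\big)\le C\langle x_0\rangle^m\rho(\varepsilon). \tag{1.6}
$$
*Suppose in addition that each moment of $X_t$ is bounded uniformly in $t\ge0$ and $\varepsilon$, and that some transition operator $Q_{T_0}$ of (1.3) is a strict contraction in $\mathcal W_1$. Then*
$$
\sup_{t\ge0}\mathcal W_1(\mathcal L(X_t),\mathcal L(Y_t))\le C'\rho(\varepsilon). \tag{1.7}
$$

**Theorem 3 (lower bounds).** *Let $\Lambda$ be arbitrary.*

*(i) There are a system with $P=0$ and constant $\mathcal B$, and $c>0$, such that for any choice of couplings*
$$
\mathbb P\Big(\sup_{t\le T}|X_t-Y_t|\ge c\,\omega(\varepsilon)\Big)\to1 .
$$

*(ii) Let $n\geq2$, and let $\tilde\rho>0$ satisfy $\liminf_{\varepsilon\to0}\tilde\rho/r=0$. There is a system, independent of $\varepsilon$, with $\mathcal B=0$ and a compactly supported Lipschitz $P$, such that*
$$
\limsup_{\varepsilon\to0}|X_T-Y_T|/\tilde\rho(\varepsilon)=\infty .
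$$

Call a rate *valid* for a class of systems if the conclusion of Theorem 1 holds with that rate for every system in the class whose effective solution does not explode. The theorems have the following consequences.

1. **Additive noise, every $\Lambda$.** A rate is valid if and only if, for small $\varepsilon$, it is at least a positive multiple of $r(\varepsilon)+\sqrt{\varepsilon\log(1/\varepsilon)}$. For $n=1$ the second term dominates, so part (ii) is not needed.

2. **Periodic flow with Lipschitz coefficients, or Diophantine flow with smooth coefficients.** The best valid rate is $\sqrt{\varepsilon\log(1/\varepsilon)}$.

3. **General Lipschitz coefficients.** Let $\tau(\Lambda)$ be the infimum of the Diophantine exponents of $\Lambda$. If $\tau(\Lambda)\ge2$, the supremum of the $\beta$ for which $\varepsilon^\beta$ is valid equals $1/(\tau(\Lambda)+1)$, read as $0$ if $\tau(\Lambda)=\infty$.

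For the third statement, take $0<\tau'<\tau(\Lambda)$. There are infinitely many $k$ with $0<|k\cdot\Lambda|\le|k|^{-\tau'}$, and at $\varepsilon=|k|^{-\tau'-1}$ we have $r(\varepsilon)\ge\frac12\varepsilon^{1/(\tau'+1)}$. Now combine Theorem 3(ii) with row (c). By Dirichlet's theorem, $\tau(\Lambda)\ge2$ whenever three frequencies are rationally independent. For almost every $\Lambda$, $\tau(\Lambda)=n-1$.

One range of exponents remains open. If $1\le\tau(\Lambda)<2$ and the noise is multiplicative and merely Lipschitz, row (c) does not match the lower bound. At $\tau(\Lambda)=1$ the two exponents are $4/9$ and $1/2$. Row (d) closes this gap for $C^2$ noise.

The proof has three ingredients. Section 3 estimates oscillatory integrals along a degenerate diffusion. Section 4 couples stochastic integrals whose integrated covariances are close. Section 6 adds a delayed correction of the covariance, which gives row (c).

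## 2. Preliminaries

In Sections 2–6 we assume (1.5), take $\varepsilon$ small, and consider the processes on a fixed bounded time interval. Matrix norms are Hilbert–Schmidt norms, and $\mathcal F_t$ is the filtration of $B$.

For a random variable, $\xi=O(c)$ means that for every $p$ there are $C,m$ with $\|\xi\|_{L^p}\le C\langle x_0\rangle^m c$, uniformly in $\varepsilon$ and in all time or block indices. The sign $\lesssim$ hides a constant and a polynomial factor in the space variables involved.

**Square roots.** The Araki–Yamagami inequality [AY] states that
$$
\|(U^*U)^{1/2}-(V^*V)^{1/2}\|_{HS}\le\sqrt2\,\|U-V\|_{HS}
$$
for Hilbert–Schmidt operators. Let $U,V$ now be square-integrable matrix functions on a probability space with measure $\mu$. Apply the inequality to the operators $\xi\mapsto U(\cdot)^\top\xi$ and $\xi\mapsto V(\cdot)^\top\xi$ from $\mathbb R^d$ to $L^2(\mu)$. This gives
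$$
\Big|\Big(\int UU^\top d\mu\Big)^{1/2}-\Big(\int VV^\top d\mu\Big)^{1/2}\Big|^2\le2\int|U-V|^2d\mu. \tag{2.1}
$$
Hence $S$ and $\sqrt a$ are Lipschitz in $x$. Without (1.5), the same argument shows that they are locally Lipschitz, which is the first assertion of Theorem 1.

Replacing $\sigma$ by $\sqrt a$ in (1.2) preserves the martingale problem, which is well posed. It therefore preserves the law of $X$.

**Euler steps.** The drifts $b$ and $\bar b$ inherit the bounds on $P$ in (1.5). Standard estimates give $\sup_t(|X_t|+|Y_t|)=O(1)$. For $s\le t$ put
$$
Y^s_t=Y_s+S(Y_s)(B_t-B_s).
$$
The Burkholder–Davis–Gundy (BDG) inequality gives
$$
Y^s_t-Y_s=O(\sqrt{t-s}),\qquad Y_t-Y_t^s=O(t-s). \tag{2.2}
$$

**Martingale sums.** Let $(\mathcal A_i)$ be a filtration and $q$ a fixed integer. Suppose $\xi_i$ is $\mathcal A_{i+q}$-measurable and $\mathbb E[\xi_i\mid\mathcal A_i]=0$. Burkholder's inequality on each residue class modulo $q$ gives, for $p\ge2$,
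$$
\Big\|\max_j\Big|\sum_{i\le j}\xi_i\Big|\Big\|_p\le C_{p,q}\Big(\sum_i\|\xi_i\|_p^2\Big)^{1/2}. \tag{2.3}
$$

**Jackson kernels.** For each integer $M\ge1$ there is an even trigonometric polynomial $J_M\ge0$ on $\mathbb T^n$, of integral one and with frequencies $|k|<M$, such that
$$
\int|\theta|^jJ_M(\theta)\,d\theta\le CM^{-j},\qquad j=1,2. \tag{2.4}
$$
Take the normalized product of the one-dimensional kernels $(\sin(q\theta/2)/\sin(\theta/2))^4$ with $q=\lceil M/2\rceil$. In particular, $J_1$ is constant.

**Primitives.** Call $g(t,x)$ *$h$-oscillatory* if it is a finite sum $\sum_\nu g_\nu(x)e^{i\nu t}$ with every $|\nu|\ge1/h$. Its termwise primitive $\partial_t^{-1}g$ is the convolution of $g$, in $t$, with a kernel of $L^1$ norm $Ch$.

This is the usual proof of Bohr's inequality. A smooth function equal to $1/(i\nu)$ for $|\nu|\ge1$ lies in $H^1(\mathbb R)$, so it is the Fourier transform of an integrable kernel. Rescaling gives the claim.

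## 3. Oscillatory integrals along a diffusion

Fix a large $m$ and put
$$
[g]=\sup_{t,x}\frac{|g(t,x)|}{\langle x\rangle^m}+\sup_{t,\,x\ne y}\frac{|g(t,x)-g(t,y)|}{(\langle x\rangle+\langle y\rangle)^m|x-y|}.
$$

**Lemma 3.1.** *If $g$ is $h$-oscillatory, then*
$$
\sup_{t\le T}\Big|\int_0^tg(s,Y_s)\,ds\Big|=O(h[g]).
$$

Freezing $Y$ on short intervals would give only $\sqrt h$. We combine an Euler step with martingale cancellation, as in stochastic sewing [Lê], and close the estimate by a contraction argument that needs no ellipticity.

*Proof.* Let $\phi$ be a smooth probability density supported in $[1,2]$. For $H\le1$ put $\phi_H(u)=H^{-1}\phi(u/H)$ and
$$
\mathcal Tg(t,y)=\int\phi_H(u)\,\mathbb E\,g(t+u,y+S(y)B_u)\,du .
$$
This function is again $h$-oscillatory. Let $p_u$ be the density of $B_u$. Integration by parts in $u$ gives
$$
\mathcal Tg(t,y)=-\iint\partial_u\big(\phi_H(u)p_u(z)\big)\,(\partial_t^{-1}g)(t+u,y+S(y)z)\,dz\,du .
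$$
We have $\iint|\partial_u(\phi_Hp_u)|\langle z\rangle^{m+1}dz\,du\le C/H$. Also $\langle y+S(y)z\rangle\le C\langle y\rangle\langle z\rangle$, and the map $y\mapsto y+S(y)z$ has Lipschitz constant at most $C\langle z\rangle$. Therefore
$$
[\mathcal Tg]\le C_0(h/H)[g].
$$
Choose $H=2C_0h$, so that $[\mathcal Tg]\le\frac12[g]$. If this $H$ exceeds $1$, the lemma is trivial.

We claim that
$$
\sup_{t\le T}\Big|\int_0^t(g-\mathcal Tg)(s,Y_s)\,ds\Big|=O(H[g]). \tag{3.1}
$$
Normalize $[g]=1$. The integrand is the $\phi_H(u)\,du$ average of
$$
\big(g(s,Y_s)-g(s+u,Y_{s+u})\big)+\big(g(s+u,Y_{s+u})-g(s+u,Y^s_{s+u})\big)+\xi_s,
$$
where
$$
\xi_s=g(s+u,Y^s_{s+u})-\mathbb E[g(s+u,Y^s_{s+u})\mid\mathcal F_s].
$$
The first difference integrates to two boundary terms of size $O(H)$. The second is $O(H)$ by (2.2).

The variable $\xi_s$ is $\mathcal F_{s+u}$-measurable and centred given $\mathcal F_s$. Comparing with $g(s+u,Y_s)$ shows that $\xi_s=O(\sqrt H)$. Write
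$$
\int_0^t\xi_s\,ds=\int_0^u\sum_{j\ge0:\ s+ju\le t}\xi_{s+ju}\,ds .
$$
By (2.3), the supremum of this expression over $t$ is $O(H\cdot H^{-1/2}\cdot H^{1/2})=O(H)$. This proves (3.1).

Finally, apply (3.1) to each term of the sum in
$$
g=\sum_{j<N}(1-\mathcal T)\mathcal T^jg+\mathcal T^Ng
$$
and let $N\to\infty$. ∎

**Corollary 3.2.** *For $f=b$ and for $f=a$,*
$$
\sup_{t\le T}\Big|\int_0^t\big(f(\theta_s,Y_s)-\bar f(Y_s)\big)ds\Big|=O(r(\varepsilon)).
$$

*Proof.* Both functions are locally Lipschitz in $(\theta,x)$, with polynomial bounds. Take $M=\lceil1/(2r)\rceil$ and $\tilde f=f*J_M$, with convolution in $\theta$. Then $|f-\tilde f|\lesssim r$.

If $|k|<M$ and $k\cdot\Lambda\ne0$, the definition of $r$ gives $|k\cdot\Lambda|/\varepsilon\ge1/(2r)$. Hence $\tilde f(\theta_t,x)$ minus its average is $2r$-oscillatory. Its norm $[\,\cdot\,]$ is bounded, so Lemma 3.1 applies. ∎

## 4. The coupling

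The next lemma stores the difference of two stochastic integrals in a conditionally Gaussian vector, whose covariance records the difference of their quadratic variations. The successive conditional sampling is in the spirit of Berkes–Philipp [BP] and of the intertwining construction of Diaconis–Fill [DF].

**Lemma 4.1.** *Let $0=t_0<\dots<t_N=T$. Let $u,w$ be $d\times d$ step processes whose values $u_j,w_j$ on $[t_j,t_{j+1})$ are given Borel functions of $B|_{[0,t_j]}$. Put*
$$
\Delta=\sup_{t\le T}\Big|\int_0^t(uu^\top-ww^\top)\,ds\Big| .
$$
*One can construct Brownian motions $B,W$ in $\mathbb R^d$ and a filtration $\mathcal G_t$ such that $W$ is a $\mathcal G$-Brownian motion, $B|_{[0,t_j]}$ is $\mathcal G_{t_j}$-measurable, and*
$$
\Big\|\max_{t\in\Pi}\Big|\int_0^tu\,dW-\int_0^tw\,dB\Big|\Big\|_p\le C_{p,d}\,\|\Delta\|_p^{1/2}\sqrt{\log(2+\#\Pi)}
$$
*for every $p\ge2$ and every subset $\Pi$ of the grid.*

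*Proof.* Put
$$
\Delta_j=\int_0^{t_j}(uu^\top-ww^\top)\,ds,\qquad \mu_j=\max_{i\le j}|\Delta_i|,\qquad C_j=\Delta_j+\mu_jI .
$$
Then $0\le C_j\le2\Delta I$. Both $\mu_{j+1}$ and $C_{j+1}$ are determined by $B|_{[0,t_j]}$.

Take independent Brownian motions $W,W'$ and an independent sequence of uniform random variables. We construct $B$ and vectors $Z_j$ inductively, starting with $Z_0=0$, so that:

> $B|_{[0,t_j]}$ is a Brownian motion, and conditionally on it $Z_j$ has law $N(0,C_j)$.

Suppose this holds for $j$, and let $\delta_j=t_{j+1}-t_j$. Set
$$
V=Z_j+u_j(W_{t_{j+1}}-W_{t_j})+\sqrt{\frac{\mu_{j+1}-\mu_j}{\delta_j}}\,(W'_{t_{j+1}}-W'_{t_j}).
$$
Given $B|_{[0,t_j]}$, the vector $V$ is centred Gaussian with covariance
$$
C_j+\delta_ju_ju_j^\top+(\mu_{j+1}-\mu_j)I=C_{j+1}+\delta_jw_jw_j^\top .
$$
This is also the law of $Z+w_j\tilde B_{\delta_j}$, where $Z\sim N(0,C_{j+1})$ and $\tilde B$ is an independent Brownian motion on $[0,\delta_j]$.

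Using the next uniform variable, sample $(Z,\tilde B)$ from its regular conditional law given that $Z+w_j\tilde B_{\delta_j}=V$. Given $B|_{[0,t_j]}$, the sampled pair then has the original product law. Set $Z_{j+1}=Z$ and $B_{t_j+s}=B_{t_j}+\tilde B_s$. This completes the induction.

Let $\mathcal G_t$ be generated by $W,W'$ up to time $t$ and by the uniform variables of the steps completed by time $t$. It has the required properties. Telescoping gives
$$
\int_0^{t_j}u\,dW-\int_0^{t_j}w\,dB=Z_j-M_{t_j},
$$
where $M$ is a stochastic integral against $W'$ with total covariation $\mu_NI\le\Delta I$. By BDG, $\|\sup|M|\|_p\le C\|\Delta\|_p^{1/2}$.

Finally, write $Z_j=C_j^{1/2}z_j$ with $z_j$ in the range of $C_j$. Conditionally, $z_j$ is an orthogonal projection of a standard Gaussian vector, so $\mathbb Ee^{|z_j|^2/4}\le2^{d/2}$. A union bound gives
$$
\big\|\max_{t_j\in\Pi}|z_j|\big\|_{2p}\le C\sqrt{\log(2+\#\Pi)} .
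$$
Since $|Z_j|\le\sqrt{2\Delta}\,|z_j|$, Hölder's inequality finishes the proof. ∎

In general $B$ is not a $\mathcal G$-Brownian motion. Integrals against $B$ are always taken in its own filtration.

The lemma reduces (1.6) to estimates involving only the effective process.

**Proposition 4.2.** *Let $\zeta,\eta\in(0,1]$. Suppose that*
$$
\sup_{t\le T}\Big|\int_0^t\big(b(\theta_s,Y_s)-\bar b(Y_s)\big)ds\Big|=O(\zeta), \tag{4.1}
$$
*and that there are $\mathcal F$-progressive matrix processes $u,w$ with*
$$
u_t-\sqrt{a(\theta_t,Y_t)}=O(\zeta),\qquad w_t-S(Y_t)=O(\zeta), \tag{4.2}
$$
$$
\sup_{t\le T}\Big|\int_0^t(uu^\top-ww^\top)\,ds\Big|=O(\eta). \tag{4.3}
$$
*Then (1.6) holds with $\rho=\zeta+\omega(\eta)$.*

*Proof.* Fix $p\ge2$. Let $\Pi$ be the uniform grid with $\lceil\eta^{-2}\rceil$ steps. On a uniform refinement of $\Pi$, replace $u,w$ by their averages $u',w'$ over the preceding step, and by zero on the first step. Let $\underline t$ be the last point of the refinement not exceeding $t$.

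We have $u'_t,w'_t=O(1)$. As the mesh tends to zero, $u'-u$, $w'-w$ and $Y_{\underline t}-Y_t$ tend to zero in $L^{4p}(\Omega\times[0,T])$. Choose the mesh so that their norms are at most $\eta$. Then the bound (4.3) holds in $L^{2p}$ for $u',w'$.

Apply Lemma 4.1 to $u',w'$, and let $Y$ be driven by the resulting $B$. By BDG and summation over the steps of $\Pi$, the largest oscillation of either stochastic integral within a step has $L^{2p}$ norm $\lesssim\eta^{1-1/p}\le\sqrt\eta$. Therefore
$$
\Big\|\sup_{t\le T}\Big|\int_0^tu'\,dW-\int_0^tw'\,dB\Big|\Big\|_{2p}\lesssim\omega(\eta).
$$

Define the $\mathcal G$-adapted process
$$
X'_t=x_0+\int_0^tb(\theta_s,Y_{\underline s})\,ds+\int_0^tu'\,dW .
$$
Then $\sup|X'|=O(1)$, and
$$
X'_t-Y_t=\int_0^t\big(b(\theta_s,Y_{\underline s})-\bar b(Y_s)\big)ds+\Big(\int_0^tu'dW-\int_0^tw'dB\Big)+\int_0^t(w'_s-S(Y_s))\,dB_s .
$$
The hypotheses give $\|\sup|X'-Y|\|_{2p}\lesssim\rho$. Consequently the errors
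$$
e_1=b(\theta_t,Y_{\underline t})-b(\theta_t,X'_t),\qquad e_2=u'_t-\sqrt{a(\theta_t,X'_t)}
$$
have norms $\lesssim\rho$ in $L^p(\Omega\times[0,T])$.

Let $X$ solve (1.2) with dispersion $\sqrt a$ and this $W$. Its drift is one-sided Lipschitz and its dispersion is Lipschitz. Itô's formula, BDG and Gronwall's lemma yield
$$
\mathbb E\sup_{t\le T}|X_t-X'_t|^p\le C\,\mathbb E\int_0^T(|e_1|^p+|e_2|^p)\,dt\lesssim\rho^p .
$$
Thus $(X,Y)$ is the required coupling. ∎

## 5. Proof of (1.6) in rows (a), (b), (d) and (e)

By Corollary 3.2, condition (4.1) always holds with $\zeta=r$. For rows (a), (b) and (e), take $u_t=\sqrt{a(\theta_t,Y_t)}$ and $w_t=S(Y_t)$.

**Row (a).** Corollary 3.2 gives $\eta=r$.

**Row (b).** The function $a(\theta_t,x)-\bar a(x)$ is $C\varepsilon$-oscillatory. Lemma 3.1 gives $\eta=\varepsilon$.

**Row (e).** For $f=a,b$ and a suitable weight exponent $m$, the Fourier coefficients satisfy $[\hat f_k]\le C|k|^{-n-\tau-1}$. A nonresonant mode is $C\varepsilon|k|^\tau$-oscillatory. Summing Lemma 3.1 over the modes gives $\zeta=\eta=\varepsilon$.

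**A dyadic decomposition.** For rows (c) and (d), let $K$ be a power of two and put
$$
\sigma^K=\sigma*J_K,\qquad A=\sigma^K(\sigma^K)^\top .
$$
The frequencies of $A$ satisfy $|k|<2K$. For any $f$ with this property, set
$$
f_M=f*J_{2M}-f*J_M\quad(M=1,2,4,\dots,K/2),\qquad f_K=f-f*J_K .
$$
Since $f*J_1$ does not depend on $\theta$,
$$
f(\theta_t,x)-\bar f(x)=\sum_Mg_M(t,x),\qquad g_M(t,x):=f_M(\theta_t,x)-\overline{f_M}(x). \tag{5.1}
$$
By the Diophantine condition, $g_M$ is $C\varepsilon M^\tau$-oscillatory.

**Row (d).** Take $u_t=\sqrt{A(\theta_t,Y_t)}$ and $w_t=\sqrt{\bar A(Y_t)}$. Since $J_K$ is even, (2.4) gives $|\sigma^K-\sigma|\lesssim K^{-2}$. By (2.1), the errors in (4.2) are $O(K^{-2})$.

Both $A$ and $\nabla_xA$ are Lipschitz in $\theta$, with polynomial bounds uniform in $K$. Thus, for $f=A$, we have $[g_M]\le C/M$. Lemma 3.1 bounds the left side of (4.3) by
$$
O\Big(\sum_M\varepsilon M^{\tau-1}\Big)=O(\varepsilon K^{\tau-1}).
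$$
With $K\asymp\varepsilon^{-1/(\tau+3)}$, Proposition 4.2 gives the rate $r+\varepsilon^{2/(\tau+3)}\sqrt{\log(1/\varepsilon)}$. Since $\tau>1$, this is at most $C\varepsilon^{1/(\tau+1)}$. ∎

## 6. Proof of (1.6) in row (c)

To obtain an error $H$, we need the covariance defect (4.3) to be about $H^2$. We compute the defect on each time block of length $H$ and cancel it on a later block, by changing $w$ by about $H$.

### 6.1. Parameters

Fix $0<\beta<\beta_*$, and choose $\kappa>0$ with $\beta<(1-\kappa)\beta_*$. Put
$$
H=\varepsilon^\beta,\qquad K\asymp H^{-1},\qquad \ell_M=\varepsilon^{1-\kappa}M^\tau ,
$$
with $K$ a power of two. For small $\varepsilon$ and $1\le M\le K$,
$$
\ell_M\le H/3,\qquad \ell_M/M\le CH^2,\qquad \min\big(\sqrt{\ell_M}/M,\ \ell_M\big)\le CH^{3/2}. \tag{6.1}
$$
The first two bounds follow by monotonicity from the case $M=K$. So does the third when $\tau\ge2$. When $\tau<2$, one term of the minimum decreases in $M$ and the other increases. They meet at the value $\varepsilon^{2(1-\kappa)/(\tau+2)}\le H^{3/2}$.

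Define $\sigma^K$ and $A$ as in Section 5. By (2.1) and (2.4),
$$
|\sigma^K-\sigma|+|\bar A^{1/2}-S|\lesssim H. \tag{6.2}
$$
The function $F(t,x)=A(\theta_t,x)-\bar A(x)$ is $C\varepsilon^\kappa H$-oscillatory.

Write $\xi=\tilde O(c)$ if $\xi=O(\varepsilon^{-\delta}c)$ for every $\delta>0$. The maximum of a number of such variables that is polynomial in $1/\varepsilon$ is again $\tilde O(c)$. Call $\xi$ *negligible* if $\xi=O(\varepsilon^N)$ for every $N$.

**Lemma 6.1.** *Let $\ell\le1$, and let $g$ be $C\varepsilon^\kappa\ell$-oscillatory with $|g|\lesssim1$. Let $\chi$ be supported in $[s+\ell,s+3\ell]$, with $|\chi^{(j)}|\le C_j\ell^{-j}$ for all $j\ge0$.*

*(i) For every $N$, we have $|\int\chi(t)g(t,x)\,dt|\lesssim\varepsilon^N$.*

*(ii) Let $0\le s_0\le s$, and let $\mathcal H$ be generated by the $B_t$ with $t\notin(s,s+4\ell)$. Then $\mathbb E\big[\int\chi(t)g(t,Y^{s_0}_t)\,dt\mid\mathcal H\big]$ is negligible.*

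*Proof.* For (i), integrate by parts repeatedly. Each integration gains a factor of order $\varepsilon^\kappa$.

For (ii), put $u=(t-s)/\ell\in[1,3]$. Given $\mathcal H$, the vector $(B_t-B_s)/\sqrt\ell$ has a Gaussian density $q_t$. Its covariance is $\frac14u(4-u)I$ and its mean is $u\Xi/4$, where $\Xi=(B_{s+4\ell}-B_s)/\sqrt\ell=O(1)$. Hence
$$
\int|\partial_t^jq_t(z)|\langle z\rangle^m\,dz=O(\ell^{-j}).
$$
The conditional expectation equals
$$
\iint\chi(t)q_t(z)\,g\big(t,Y^{s_0}_s+\sqrt\ell\,S(Y_{s_0})z\big)\,dt\,dz .
$$
Integrate by parts in $t$ as in (i). ∎

### 6.2. The defect on one block

Choose $\psi\in C_c^\infty((1,3))$ with $\psi\ge0$ and $\sum_{i\in\mathbb Z}\psi(t-i)=1$. For $j\ge-2$ put
$$
\psi_j(t)=\psi(t/H-j),\qquad s_j=\max(j,0)H,\qquad \hat Y^j_t=Y^{s_j}_t,
$$
$$
D_j(t)=\int_0^t\psi_j(s)F(s,\hat Y^j_s)\,ds,\qquad D_j=D_j(\infty),\qquad \Sigma_j=S(Y_{s_j})+\sqrt H\,I .
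$$
For $j\ge0$, let $E_j$ be the unique symmetric solution of
$$
\Sigma_jE_j+E_j\Sigma_j=D_j. \tag{6.3}
$$
It is $\mathcal F_{(j+3)H}$-measurable. The next lemma shows that the defect is smaller in directions where the noise is small, so solving (6.3) causes no loss.

**Lemma 6.2.** *We have $\sup_t|D_j(t)|=\tilde O(H^2)$ for $j\ge-2$, and $E_j=\tilde O(H^2)$ for $j\ge0$.*

*Proof.* Condition on $\mathcal F_{s_j}$ and write $y=Y_{s_j}$. All bounds below are conditional, with constants polynomial in $y$, so they can be integrated at the end.

Let $e,e'$ belong to an orthonormal eigenbasis of $\Sigma_j$. The sum of their eigenvalues is
$$
\alpha=|S(y)e|+|S(y)e'|+2\sqrt H .
$$
For $j\ge0$, equation (6.3) says that $e\cdot E_je'=\alpha^{-1}e\cdot D_je'$. Apply (5.1) to
$$
f=e\cdot Ae'=\big((\sigma^K)^\top e\big)\cdot\big((\sigma^K)^\top e'\big).
$$

*Pointwise bounds.* Put
$$
\gamma(\theta)=|\sigma^K(\theta,y)^\top e|+|\sigma^K(\theta,y)^\top e'| .
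$$
Cauchy–Schwarz and (6.2) give $\bar\gamma\lesssim\alpha$. By the product rule, for any $\theta$ the local Lipschitz constant of $f$ at $(\theta',x)$ is
$$
\lesssim\gamma(\theta)+|\theta'-\theta|+|x-y| .
$$
Fix $M$ and set $\Gamma(t)=\gamma(\theta_t)+\alpha+M^{-1}$. From (2.4) we obtain
$$
\begin{aligned}
|g_M(t,x)|&\lesssim M^{-1}\big(\Gamma(t)+|x-y|\big),\\
|g_M(t,x)-g_M(t,x')|&\lesssim|x-x'|\big(\Gamma(t)+|x-y|+|x'-y|\big).
\end{aligned} \tag{6.4}
$$
Also $\gamma(\theta)^2\le2e\cdot A(\theta,y)e+2e'\cdot A(\theta,y)e'$. Lemma 6.1(i), applied to $F$ at scale $H$, and (6.2) therefore give
$$
\int\psi_j\Gamma^2\,dt\lesssim H(\alpha+M^{-1})^2. \tag{6.5}
$$

*Short blocks.* Write $\ell=\ell_M$ and define
$$
\chi_i(t)=\psi_j(t)\psi(t/\ell-i),\qquad U_i=\int_0^\infty\chi_i(t)\,g_M(t,\hat Y^j_t)\,dt .
$$
Consider the indices with $i\ell\ge s_j$. Since $3\ell\le H$, these include all nonzero terms when $j\ge0$, and all but at most two when $j<0$.

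We estimate $U_i$ in two ways, using $\hat Y^j_t-y=O(\sqrt H)=O(\alpha)$. First, apply the first line of (6.4) directly. Second, replace $\hat Y^j_t$ by $\hat Y^j_{i\ell}$. The resulting integral is negligible by Lemma 6.1(i), and the second line of (6.4) bounds the error. Up to a negligible term, this gives
$$
U_i=O\Big(\min(M^{-1},\sqrt\ell)\int\chi_i\Gamma\,dt\Big).
$$

The variable $U_i$ is $\mathcal F_{(i+3)\ell}$-measurable, and $\mathbb E[U_i\mid\mathcal F_{i\ell}]$ is negligible by Lemma 6.1(ii). Moreover,
$$
\sum_i\Big(\int\chi_i\Gamma\,dt\Big)^2\le2\ell\int\psi_j\Gamma^2\,dt .
$$
By (2.3) and (6.5), the maximal partial sum of these $U_i$ is
$$
O\Big(\min(M^{-1},\sqrt\ell)\sqrt{\ell H}\,(\alpha+M^{-1})\Big)
=O\big(\alpha H^2+\sqrt H\,\ell/M\big)=O(\alpha H^2).
$$
Here we used (6.1) and $\sqrt H\le\alpha$.

*Conclusion.* The number of values of $M$ is logarithmic in $1/\varepsilon$. For $j\ge0$, summing over them gives $e\cdot D_je'=\tilde O(\alpha H^2)$. This is the bound on $E_j$.

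For $D_j(t)$, each $M$ contributes at most four further terms, namely the short blocks cut by $0$ or by $t$. Uniformly in $t$, each is $O(\ell/M)=O(H^2)$ by (6.4). Since $\alpha\lesssim1$, the bound on $D_j(t)$ follows. ∎

### 6.3. Cancelling the defects

Let $I_j=[(j+4)H,(j+5)H)$, and define the progressive symmetric processes
$$
u_t=\Big(\sum_j\psi_j(t)A(\theta_t,\hat Y_t^j)\Big)^{1/2},\qquad
w^0_t=\Big(\sum_j\psi_j(t)\bar A(\hat Y_t^j)\Big)^{1/2},
$$
$$
w_t=w^0_t+H^{-1}\sum_{j\ge0}E_j\mathbf 1_{I_j}(t).
$$
By (2.1), (2.2) and (6.2),
$$
u_t=\sqrt{a(\theta_t,Y_t)}+O(H),\qquad w^0_t=S(Y_t)+O(H).
$$
Together with Lemma 6.2, this gives (4.2) with errors $\tilde O(H)$. Condition (4.1) holds because $r\le CH$.

For (4.3), write
$$
\int_0^t(u_s^2-w_s^2)\,ds=\sum_{j\ge-2}D_j(t)-\sum_{j\ge0}R_j(t),\qquad
R_j(t)=\int_{I_j\cap[0,t]}\big(w_s^2-(w_s^0)^2\big)\,ds .
$$
Every $D_j(t)$ and $R_j(t)$ is $\tilde O(H^2)$, uniformly in $t$. At any time only boundedly many indices have begun but not finished contributing. It therefore suffices to bound the partial sums of $D_j-R_j(\infty)$ over $j\ge0$.

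Put $\hat\Sigma_j=H^{-1}\int_{I_j}S(\hat Y^j_t)\,dt$. On $I_j$ we have $w_t^0=S(\hat Y^j_t)+O(H)$. Expanding the square gives
$$
R_j(\infty)=\hat\Sigma_jE_j+E_j\hat\Sigma_j+\tilde O(H^3).
$$
By (6.3),
$$
D_j-R_j(\infty)=V_j+\tilde O(H^3),\qquad V_j:=(\Sigma_j-\hat\Sigma_j)E_j+E_j(\Sigma_j-\hat\Sigma_j).
$$
There are at most $C/H$ blocks, so the remainders sum to $\tilde O(H^2)$. Since $\Sigma_j-\hat\Sigma_j=O(\sqrt H)$, we have $V_j=\tilde O(H^{5/2})$.

Let $\mathcal H_j$ be generated by the $B_t$ with $t\notin(jH,(j+4)H)$. Both $\Sigma_j$ and $\hat\Sigma_j$ are $\mathcal H_j$-measurable. Thus $V_j$ is an $\mathcal H_j$-measurable linear function of $D_j$. This linear map has norm $O(1)$, because $\Sigma_j\ge\sqrt H\,I$.

By Lemma 6.1(ii), $\mathbb E[D_j\mid\mathcal H_j]$ is negligible. Hence so is $\mathbb E[V_j\mid\mathcal F_{jH}]$. Since $V_j$ is $\mathcal F_{(j+5)H}$-measurable, (2.3) bounds its maximal partial sum by
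$$
\tilde O(H^{-1/2}H^{5/2})=\tilde O(H^2).
$$

Proposition 4.2 now gives the rate $\varepsilon^{\beta-\delta}$ for every $\delta>0$. As $\beta<\beta_*$ was arbitrary, row (c) follows. This completes the proof of (1.6). ∎

## 7. Localization and uniformity in time

**Proof of Theorem 1.** Multiply $P$ and $\mathcal B$ by a smooth, compactly supported radial function equal to $1$ on $\{|x|\le R\}$. The new system satisfies (1.5) and the same row of the table. Denote its solutions by $X^R,Y^R$.

The ball is rotation invariant, so the coefficients of both (1.2) and (1.3) are unchanged inside it. By pathwise uniqueness, $X^R$ agrees with $X$, and $Y^R$ with $Y$, until exit from the ball.

Choose $R$ with $\mathbb P(\sup_{t\le T}|Y_t|\ge R-1)<\delta/2$. By (1.6) and Markov's inequality, there is a coupling in which
$$
\sup_{t\le T}|X^R_t-Y^R_t|\le C\rho
$$
with probability at least $1-\delta/2$. Extend it to $X$ and $Y$ using their conditional laws given $X^R$ and $Y^R$. Once $C\rho<1$, with probability at least $1-\delta$ neither process leaves the ball and (1.4) holds.

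Finally, assume the moment bound of [HK]. Then $\sup_{t\le T}|X_t|$ is bounded in probability, uniformly in $\varepsilon$. Applying (1.6) to the truncated system and letting $\varepsilon\to0$ gives
$$
\mathbb P\big(|Y|\text{ reaches }R\text{ by time }T\big)\le\sup_\varepsilon\mathbb P\Big(\sup_{t\le T}|X_t|\ge R-1\Big).
$$
The right side tends to zero as $R\to\infty$, so $Y$ does not explode. ∎

**Proof of (1.7).** For each $s$, the process $\Phi_{-\theta_s}X_{s+t}=\Phi_{\theta_t}v(s+t)$ again solves (1.2). The law of (1.3) is equivariant under $\Phi_{\theta_s}$. Hence (1.6), the Markov property and the moment bounds give
$$
\mathcal W_1\big(\mathcal L(X_{s+t}),\mathcal L(X_s)Q_t\big)\le C\rho,\qquad s\ge0,\quad t\le T_0 .
$$
Let $e_j=\mathcal W_1(\mathcal L(X_{jT_0}),\mathcal L(Y_{jT_0}))$, and let $q<1$ be the contraction factor. Then $e_0=0$ and $e_{j+1}\le qe_j+C\rho$, so $e_j\le C\rho/(1-q)$.

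By (1.5) and synchronous coupling, the operators $Q_t$ with $t\le T_0$ are uniformly Lipschitz in $\mathcal W_1$. This extends the bound to intermediate times. ∎

## 8. Proof of Theorem 3

**(i)** Take $x_0=0$, $P=0$, and one real Wiener process forcing the real part of the first coordinate. The first coordinate of $X$ is then $\int_0^te^{i\lambda_1s/\varepsilon}dW_s$. The first coordinate of $Y$ is a planar Brownian motion with covariance $tI/2$.

Put $h=\pi\varepsilon/|\lambda_1|$. For a path $z$ with first coordinate $z_1$, define
$$
\Psi(z)=\max_{0\le j<\lfloor T/h\rfloor}\operatorname{Im}\big(z_1(jh+h/4)-z_1(jh)\big).
$$
This functional is $2$-Lipschitz for the supremum norm. For each of $X$ and $Y$, the increments in the maximum are independent centred Gaussians. Their variances are $c_X\varepsilon/|\lambda_1|$ and $c_Y\varepsilon/|\lambda_1|$ respectively, where
$$
c_X=\int_0^{\pi/4}\sin^2s\,ds=\frac\pi8-\frac14,\qquad c_Y=\frac\pi8 .
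$$
The maximum of $N$ independent standard Gaussians, divided by $\sqrt{2\log N}$, tends to $1$ in probability. Thus, under any couplings,
$$
\frac{\Psi(Y)-\Psi(X)}{\omega(\varepsilon)}\longrightarrow\sqrt{\frac2{|\lambda_1|}}\,\big(\sqrt{c_Y}-\sqrt{c_X}\big)>0
$$
in probability. This proves (i).

**(ii)** Use polar coordinates $v_j=R_je^{i\varphi_j}$, and take $x_0=(1,\dots,1)$. Let $\mathcal E$ be the Banach space of bounded real Lipschitz functions on $\mathbb R\times\mathbb T^n$. For $g\in\mathcal E$ with $\sup|g|\le1/(2T)$, consider the vector field
$$
\dot R_1=1,\qquad \dot R_2=g(R_1-1,\varphi),\qquad \dot R_j=0\ \ (j>2),\qquad\dot\varphi=0 .
$$
Multiply it by a smooth function of the radii that equals $1$ on $[1/2,T+2]^n$ and has compact support in $(0,\infty)^n$. This defines a compactly supported Lipschitz field $P$.

With $\mathcal B=0$, both $X$ and $Y$ have zero angles and first radius $1+t$. Integrating the equation for the second radius gives $|X_T-Y_T|=|L_\varepsilon g|$, where
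$$
L_\varepsilon g=\int_0^T\Big(g(t,-\theta_t)-\int g(t,-\theta)\,\mathsf m(d\theta)\Big)dt
$$
is a bounded linear functional on $\mathcal E$.

Let $k$ attain the maximum defining $r=r(\varepsilon)$, and take
$$
g(t,\varphi)=r\cos\big(k\cdot\varphi+t\,k\cdot\Lambda/\varepsilon\big).
$$
Its norm in $\mathcal E$ is bounded independently of $\varepsilon$, and $L_\varepsilon g=Tr$. Therefore $\|L_\varepsilon\|\ge c\,r(\varepsilon)$.

Choose $\varepsilon_j\to0$ with $\tilde\rho(\varepsilon_j)/r(\varepsilon_j)\to0$. By the Banach–Steinhaus theorem there is a single $g\in\mathcal E$ for which $|L_{\varepsilon_j}g|/\tilde\rho(\varepsilon_j)$ is unbounded. Rescaling it so that $\sup|g|\le1/(2T)$ proves (ii). ∎
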